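# PCA for Point Processes: Universality and the $\sqrt n$ Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal component analysis of replicated point processes decomposes their variability into principal measures. We determine what these measures look like at high order, and how many of them can be learned from $n$ replicates. Under weak regularity assumptions they depend asymptotically on the intensity alone. For Hawkes processes, we prove a conjecture of Picard, Rivoirard, Roche and Panaretos. We then show that empirical PCA estimates the $j$-th principal measure with risk of order at most $\min(1,j^2/n)$, assuming only four moments for the number of points. This rate is minimax, and we compute the exact constant when $1\ll j\ll\sqrt n$. When $j\sim\tau\sqrt n$, the empirical eigenelements converge to those of an infinite random matrix with Toeplitz, Hankel and GOE-type components. When $j\gg\sqrt n$, every estimator fails completely in the minimax sense. The main tool is a moment inequality for Fredholm determinants that holds on any state space.

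*MSC:* 62H25, 60G55, 60B20. *Keywords:* point processes, PCA, minimax rates, random matrices.

## 1. Introduction

Many experiments produce a sample of point patterns: a spike train for each neuron, a map of chromatin marks for each cell, an earthquake catalogue for each site. Their analysis usually begins with dimension reduction. Picard, Rivoirard, Roche and Panaretos [1] proposed to apply functional PCA to the cumulative mass functions of the patterns. The eigenfunctions $\eta_j$ are then cumulative mass functions of signed measures, called *principal measures*, and they can be estimated without smoothing.

Two questions decide how such an analysis should be read. What does the $j$-th principal measure say about the process, and how large can $j$ be? On the first, [1] treats Poisson processes and exponential Hawkes processes under a smallness condition. It finds nearly the same eigenfunctions in both cases and conjectures that the condition is unnecessary. On the second, [1] proves a risk bound of order $j^6/n$ in these models, which is informative only for $j\ll n^{1/6}$.

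For random curves the benchmark risk is $j^2/n$ [2, 3]. It was recently extended to discretely observed curves under growth conditions on $j$ [4]. The upper bounds rely on perturbation expansions, which are valid in a limited range [5–8]. The relative rank condition of Jirak and Wahl [6] reads $j\log j=o(\sqrt n)$ here, and they show that it cannot be dropped in general if only moments of the scores are controlled. Wahl [7] enlarges the range for sub-Gaussian data. Dinh, Le and Ho [9] obtain critical limits inside a spectral cluster of bounded size, under equivalence of moments. A Poisson process satisfies neither hypothesis, since the count of a short interval has unbounded kurtosis. At the population level, precise spectral asymptotics are known for Sturm–Liouville operators and for several fractional covariances [10, 11].

We answer both questions for general temporal point processes. Theorem 3.1 shows that the Poisson behaviour found in [1] is universal, and Theorem 3.2 settles the Hawkes conjecture. Theorem 4.2 gives the minimax risk $\min(1,j^2/n)$, with no logarithmic loss and no upper restriction on $j$. Theorems 5.1 and 5.2 give the exact risk below the threshold and the limit law at the threshold. To our knowledge this limit is new. It combines two mechanisms known separately, the critical one-dimensional random Schrödinger operator [12] and the GOE perturbation of a deterministic spectrum [13].

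We expand the Fredholm determinant of the empirical covariance instead of its resolvent. The determinant is affine in each rank-one term of the sample covariance, so four moments control every order of the expansion. This affine structure is central in [14], and the second-moment method for characteristic polynomials is inspired by [15].

Section 2 describes the model. Section 3 studies the population eigenelements, Section 4 their estimation, and Section 5 the threshold. Section 6 lists what remains open. The proofs are in Sections 7–9.

### Notation

The bracket $\langle\cdot,\cdot\rangle$ denotes the scalar product, extended bilinearly to complex vectors, and also the integral of a function against a measure. For unit vectors, $\sin^2(f,g)=1-\langle f,g\rangle^2$. This lies between one half of $\min_\pm\|f\pm g\|^2$ and that minimum, which is the loss used in [1]. For a random variable, $\|Z\|_2^2=\mathbb E|Z|^2$. We write $W^{1,1}$ for the Sobolev space of integrable functions with integrable first derivatives. Constants $C$ may change from line to line.

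## 2. A second-order model for replicated point processes

Let $\Pi$ be a simple point process on $[0,1]$, and put $M=\Pi([0,1])$, $W=\mathbb E\Pi$ and $\Delta=\Pi-W$. With $\psi(x)=\mathbf 1_{[x,1]}$, the centred cumulative mass function is $X=\int\psi\,d\Delta\in\mathbb L^2([0,1])$. Its covariance $\Gamma=\mathbb E[X\otimes X]$ has eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $\eta_j$. The scores are
$$\xi_j=\langle\Delta,\varphi_j\rangle,\qquad \varphi_j(x)=\lambda_j^{-1/2}\int_x^1\eta_j .$$
From $n$ independent copies we form $\widehat\Gamma=n^{-1}\sum_i(X_i-\bar X)\otimes(X_i-\bar X)$, with eigenelements $(\widehat\lambda_j,\widehat\eta_j)$. This is the estimator of [1]. It does not require knowledge of $W$.

We use the following assumptions.

- **(A1)** $\mathbb EM^4<\infty$, and $W$ has a positive, absolutely continuous density $w$ on $[0,1]$.
- **(A2)** The second factorial moment measure has a density $w_2(x,y)=w(x)w(y)+c(x,y)$, with $c\in W^{1,1}((0,1)^2)$.
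- **(A3)** The nonnegative operator $w+c$ is injective on $\mathbb L^2$.
- **(A4)** The third and fourth factorial moment measures are absolutely continuous.

Here $w$ acts by multiplication and $c$ as an integral operator, so $\operatorname{Var}\langle\Pi,f\rangle=\langle f,(w+c)f\rangle$. Assumption (A3) excludes deterministic constraints, such as a fixed number of points. Assumption (A4) is needed only in Section 5. For Poisson and Cox processes, (A3) and (A4) follow from the other two assumptions.

A set of laws satisfying (A1)–(A3) is a *regular class* if $\mathbb EM^4$ is bounded on it and its pairs $(w,c)$ form a compact subset of $W^{1,1}\times W^{1,1}$. Finally, let
$$L=\int_0^1\sqrt w,\qquad S(x)=\frac1L\int_0^x\sqrt w,\qquad a=\frac1{L\sqrt w},\qquad \bar\varphi_k=\sqrt{2a}\,\cos\big(\pi(k-\tfrac12)S\big).$$

## 3. Study of eigenelements for general point processes

### 3.1. Universality of the principal measures

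**Theorem 3.1.** *Assume (A1)–(A3). Then $\lambda_j$ is simple for all large $j$. With a suitable choice of signs, as $j\to\infty$ and uniformly on $[0,1]$,*
$$\lambda_j^{-1/2}=\frac{\pi(j-\frac12)}L+o(1),\qquad \eta_j=\sqrt{\tfrac2L}\,w^{1/4}\sin\big(\pi(j-\tfrac12)S\big)+o(1),\qquad \varphi_j=\bar\varphi_j+o(1).$$
*These statements are uniform over regular classes. If $w$ is constant and $c(x,y)=\gamma(x-y)$ with $\gamma'$ of bounded variation, the three errors are $O(1/j)$.*

The interaction $c$ does not appear in these formulas. Each eigenvalue is located to within a vanishing fraction of its gap, which is asymptotic to $2\lambda_j/j$.

### 3.2. Eigendecomposition for Hawkes processes

Consider the stationary linear Hawkes process with baseline $w_0>0$ and kernel $h\ge0$, where $\|h\|_1<1$. Its mean intensity is $w_1=w_0/(1-\|h\|_1)$.

**Theorem 3.2.** *If $h\in W^{1,1}(0,\infty)$, then (A1)–(A4) hold. If moreover $h'$ has bounded variation, then for all $j\ge1$,*
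$$\Big|\lambda_j-\frac{w_1}{\pi^2(j-\frac12)^2}\Big|\le\frac C{j^4},\qquad \sup_{t\in[0,1]}\big|\eta_j(t)-\sqrt2\sin\big(\pi(j-\tfrac12)t\big)\big|\le\frac Cj .$$
*If $h(t)=\alpha e^{-\beta t}$ with any $0<\alpha<\beta$, all eigenvalues are simple.*

Thus all the conclusions of the Hawkes theorem in [1, Section 4.2] hold without the smallness condition, as conjectured in [1, Section 6].

## 4. Estimation of eigenelements

### 4.1. A risk bound on any state space

In this subsection only, $\Pi$ is a finite point process on an arbitrary measurable space $\mathcal X$, with total mass $M$, and $\psi$ is a bounded measurable map from $\mathcal X$ to a separable Hilbert space. We define $X$, $\Gamma$ and $\widehat\Gamma$ as before. This covers spatial and multivariate processes.

Let $\lambda_j>0$ be simple, and let $\delta_j$ be its distance to $0$ and to the rest of the spectrum. Put
$$\vartheta_j=\sup\Big\{|\langle\psi(x),(\Gamma-z)^{-1}\psi(y)\rangle|:\ x,y\in\mathcal X,\ \ \tfrac14\delta_j\le|z-\lambda_j|\le\tfrac34\delta_j\Big\}.$$

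**Theorem 4.1.** *There is an absolute constant $C$ such that, for all $n$,*
$$\mathbb E\sin^2(\widehat\eta_j,\eta_j)\le C\,(1+\mathbb EM^4)\,\frac{(1+\vartheta_j)^2}n .$$

The crude estimate $\vartheta_j\le4\sup\|\psi\|^2/\delta_j$ recovers the order $\delta_j^{-2}/n$ of [1]. The gain is that $\vartheta_j$ retains the cancellation between eigenvalues on the two sides of $\lambda_j$. In the model of Section 2, $\vartheta_j=O(j)$, whereas $\delta_j^{-1}\asymp j^3$.

### 4.2. The minimax rate

**Theorem 4.2.** *Let $\mathcal P$ be a regular class containing the Poisson processes with intensities $1+\theta\cos\pi t$, $0\le\theta\le\frac12$. There are $c_0,C>0$ and $j_0$ such that, for all $n\ge1$ and $j\ge j_0$,*
$$c_0\min\Big(1,\frac{j^2}n\Big)\le\inf_{\widetilde\eta}\sup_{\mathcal P}\mathbb E\sin^2(\widetilde\eta,\eta_j)\le\sup_{\mathcal P}\mathbb E\sin^2(\widehat\eta_j,\eta_j)\le C\min\Big(1,\frac{j^2}n\Big),$$
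*where $\widetilde\eta$ ranges over all estimators of unit norm. If $j/\sqrt n\to\infty$, the minimax risk tends to $1$.*

*The upper bound holds for every regular class, including a single law. One can take $j_0=1$ if all eigenvalues are simple throughout the class.*

The lower bound uses only the stated one-parameter family. So empirical PCA attains the rate of a statistician who knows the law up to one real parameter.

## 5. Study of eigenelements at the threshold

Put $b_m=a\cos(\pi mS)$ for $m\in\mathbb Z$. Define a symmetric centred Gaussian array on $\mathbb Z^2$ by
$$\Xi_{kl}=\mathsf T_{k-l}+\mathsf H_{k+l}+\mathsf P_{kl},$$
where the three families are independent and
$$\operatorname{Cov}(\mathsf T_m,\mathsf T_{m'})=\langle b_m,(w+c)b_{m'}\rangle,\qquad \operatorname{Cov}(\mathsf H_m,\mathsf H_{m'})=\tfrac12\int a\,b_{m-m'}\,w,$$
$$\operatorname{Cov}(\mathsf P_{kl},\mathsf P_{k'l'})=\iint w_2(x,y)\big[b_{k-k'}(x)b_{l-l'}(y)+b_{k-l'}(x)b_{l-k'}(y)\big]\,dx\,dy .$$
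The Toeplitz part $\mathsf T$ and the Hankel part $\mathsf H$ come from single points. The part $\mathsf P$ comes from pairs of points in the same replicate.

For a homogeneous Poisson process of rate $w_0$, the array $\mathsf P$ is an infinite GOE matrix with off-diagonal variance $1$. The variables $\mathsf T_m$ ($m\ge1$) and $\mathsf H_m$ are then independent with variance $1/(2w_0)$.

**Theorem 5.1.** *Assume (A1)–(A4). If $j\to\infty$ and $j=o(\sqrt n)$, then*
$$\frac n{j^2}\,\mathbb E\sin^2(\widehat\eta_j,\eta_j)\longrightarrow\frac14\sum_{k\ne0}\frac{\operatorname{Var}\Xi_{0k}}{k^2}\in(0,\infty).$$
*For a homogeneous Poisson process the limit is $\frac{\pi^2}{12}(1+1/w_0)$.*

Together with Theorem 3.2, this gives a second scale. For a Hawkes process whose kernel has $h'$ of bounded variation, the departure of $\eta_j$ from its Poisson counterpart is $O(1/j)$. It falls below the sampling error $j/\sqrt n$ as soon as $j\gg n^{1/4}$.

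For $\tau>0$, let
$$\Lambda_K=\big(k\,\mathbf 1_{k=l}-\tfrac\tau2\,\Xi_{kl}\big)_{|k|,|l|\le K}.$$
Denote its eigenvalues by $x^K_{-K}\le\dots\le x^K_K$, and its spectral measure at the coordinate vector $e_k$ by $\varrho^K_k$. The empirical counterparts are
$$\widehat x_m=\frac j2\Big(1-\frac{\widehat\lambda_{j+m}}{\lambda_j}\Big),\qquad \widehat\varrho_k=\sum_m\langle\widehat\eta_{j+m},\eta_{j+k}\rangle^2\,\delta_{\widehat x_m}.$$
Measures are given the vague topology.

**Theorem 5.2.** *Assume (A1)–(A4), and let $j/\sqrt n\to\tau\in(0,\infty)$.*

1. *As $K\to\infty$, $x_m^K$ and $\varrho_k^K$ converge in probability to finite limits $x_m$ and $\varrho_k$.*
2. *The variables $\widehat x_m$ and the measures $\widehat\varrho_k$ converge jointly in law to $x_m$ and $\varrho_k$, for $m,k\in\mathbb Z$.*
3. *For every $\tau>0$, $\liminf\mathbb E\sin^2(\widehat\eta_j,\eta_j)>0$.*

Part 1 is not automatic, since the rows of $\Xi$ are not square summable. The limit depends on the process only through $w$ and $w_2$.

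## 6. Perspectives

Three questions are not settled here. For $j\gg\sqrt n$ our negative result is minimax, and we do not describe empirical PCA at each fixed law in that range. For spatial and multivariate processes, Theorem 4.1 reduces the problem to a pointwise resolvent estimate, which we have proved only on the interval. Finally, our argument requires independent replicates.

## 7. Proofs of Section 3

### 7.1. The Green function

Let $Vf(x)=\int_x^1f=\langle\psi(x),f\rangle$, so that $\Gamma=V^*(w+c)V$. By (A3), $\Gamma$ is injective. With $\kappa_k=\lambda_k^{-1/2}$, set
$$G_\kappa(x,y)=\langle\psi(x),(I-\kappa^2\Gamma)^{-1}\psi(y)\rangle=\sum_k\frac{\varphi_k(x)\varphi_k(y)}{\kappa_k^2-\kappa^2}.\tag{1}$$

**Lemma 7.1.** *Fix $B,\delta>0$. Let $\operatorname{Re}\kappa\to\infty$ with $|\operatorname{Im}\kappa|\le B$ and $|\cos\kappa L|\ge\delta$. Then $I-\kappa^2\Gamma$ is eventually invertible and, uniformly in $x\le y$,*
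$$\kappa G_\kappa(x,y)=\frac{\cos(\kappa LS(x))\,\sin(\kappa L(1-S(y)))}{(w(x)w(y))^{1/4}\cos\kappa L}+o(1).\tag{2}$$
*This is uniform over compact sets of pairs $(w,c)$ with $w>0$ and $w+c$ positive definite.*

*Proof.* Suppose first that $c=0$. The kernel, denoted $G^0$, is then the Green function of $-f''-\kappa^2wf$ with $f'(0)=f(1)=0$. We use the classical Liouville–Green argument. If $-f''=\kappa^2wf$, then $A_\pm=w^{1/4}f\mp iw^{-1/4}f'/\kappa$ satisfy
$$A_\pm'=\pm i\kappa\sqrt w\,A_\pm+\frac{w'}{4w}A_\mp .$$
Remove the phases $e^{\pm i\kappa LS}$. The coupling coefficients are then bounded in $\mathbb L^1$, and their primitives tend uniformly to zero by the Riemann–Lebesgue lemma. Gronwall's lemma and one integration by parts give, for bounded data at $x_0$,
$$A_\pm(x)=e^{\pm i\kappa L(S(x)-S(x_0))}A_\pm(x_0)+o(1).\tag{3}$$
Let $f_0,f_1$ be nonzero solutions with $f_0'(0)=0$ and $f_1(1)=0$. For $x\le y$ we have $G^0(x,y)=f_0(x)f_1(y)/(f_0'f_1-f_0f_1')$, and (3) gives (2).

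Call a family of functions *oscillating* if it is uniformly bounded and its primitives tend uniformly to zero. By (3), the families $U=f_0/f_0(1)$, $\kappa G^0(\cdot,y)$ and $\partial_yG^0(x,\cdot)$ are oscillating. Approximating $c$ in $W^{1,1}$ by smooth kernels shows that $c:\mathbb L^\infty\to W^{1,1}$ is compact and maps oscillating families to families of vanishing norm.

For $q\in W^{1,1}$, integrating the equation for $G^0$ against $q$ gives
$$\kappa^2G^0(wq)(x)=-q(x)+q(1)U(x)+\int_0^1\partial_yG^0(x,y)\,q'(y)\,dy .$$
The last term tends to zero uniformly for $q$ in a compact subset of $W^{1,1}$. Hence $\mathcal K=\kappa^2G^0c$ satisfies $\|\mathcal Kf\|_\infty\le C\|cf\|_{W^{1,1}}$. Moreover, in operator norm on $\mathbb L^\infty$,
$$I-\mathcal K=T-U\,\ell(\cdot)+o(1),\qquad T=I+w^{-1}c,\qquad \ell(f)=\frac{(cf)(1)}{w(1)}.$$
The operator $T$ is invertible by (A3) and the Fredholm alternative. Since $cU\to0$, we have $T^{-1}U=U+o(1)$ and $\ell(T^{-1}U)\to0$. Therefore $(I-\mathcal K)^{-1}$ exists and is bounded uniformly.

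If $f=\kappa^2\Gamma f$, then $Vf=\mathcal KVf$, so $f=0$. Thus $I-\kappa^2\Gamma$ is invertible. The resolvent identity $G=G^0+\mathcal KG$ yields
$$\|\kappa G(\cdot,y)-\kappa G^0(\cdot,y)\|_\infty\le C\|c\,\kappa G^0(\cdot,y)\|_{W^{1,1}}\longrightarrow0.\tag{4}$$
All the approximations used are uniform on compact sets of pairs. ∎

### 7.2. Proof of Theorem 3.1

Apply Lemma 7.1 along the path $(w_t,c_t)=(1-t+tw,\,tc)$, $0\le t\le1$, and let $L_t=\int\sqrt{w_t}$. For large $m$, no $\kappa_k(t)$ equals $\pi m/L_t$. By continuity, the number of $\kappa_k(t)$ below this level does not depend on $t$. At $t=0$ it is $m$, since $\kappa_k(0)=\pi(k-\frac12)$.

Thus, for large $j$, $\kappa_j$ is simple and is the only $\kappa_k$ in $(\pi(j-1)/L,\pi j/L)$. Since $\delta$ is arbitrary in the lemma, $\cos\kappa_jL\to0$. This proves the eigenvalue formula.

Integrate (1) and (2) over the circle of centre $\kappa_j^0=\pi(j-\frac12)/L$ and radius $\pi/(2L)$. Comparing residues gives $\varphi_j(x)\varphi_j(y)=\bar\varphi_j(x)\bar\varphi_j(y)+o(1)$. Taking $y=0$ gives $\varphi_j=\bar\varphi_j+o(1)$ for a suitable sign.

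In particular $q=c\varphi_j/w\to0$ in $W^{1,1}$. The eigenvalue equation reads
$$(\varphi_j+q)'=-\kappa_j\eta_j+q',\qquad \eta_j'=\kappa_jw(\varphi_j+q),\qquad\eta_j(0)=0 .$$
By (3), the homogeneous system has bounded propagators. Variation of constants shows that $q'$ contributes $O(\|q'\|_{\mathbb L^1})$ to the solution. Then (3) gives the formula for $\eta_j$.

In the stationary case, (3) is exact. The primitives of $\kappa G^0(\cdot,y)$ are $O(1/|\kappa|)$, and $\gamma,\gamma'$ have bounded variation. So (4) is $O(1/j)$ on the circle, and $\varphi_j=\bar\varphi_j+O(1/j)$. Integrating $(\kappa-\kappa_j^0)\kappa G_\kappa(0,0)$ gives $(\kappa_j-\kappa_j^0)\varphi_j(0)^2=O(1/j)$. Finally $\|q\|_{W^{1,1}}=O(1/j)$, which gives the rate for $\eta_j$. ∎

### 7.3. Proof of Theorem 3.2

By the Poisson cluster representation [17], $M$ has all moments and the factorial moment measures are absolutely continuous. Let $r=\sum_{k\ge1}h^{*k}$. The spectral density is $w_1|1-\widehat h|^{-2}$ [16], and correspondingly $c(x,y)=\gamma(x-y)$ with
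$$\gamma(t)=w_1\Big(r(|t|)+\int_0^\infty r(|t|+s)\,r(s)\,ds\Big).$$
The spectral density is at least $w_1/4$, which gives (A3). From $r'=h'+h(0)r+h'*r$ we get (A2). The same identity shows that $\gamma'$ has bounded variation when $h'$ does. Theorem 3.1 now gives both estimates.

Let $h(t)=\alpha e^{-\beta t}$ and $\theta=\beta-\alpha$, so that $\gamma(t)=w_1\frac{\beta^2-\theta^2}{2\theta}e^{-\theta|t|}$. If $\lambda$ were a multiple eigenvalue, it would have an eigenfunction $\eta\neq0$ such that $f=V\eta$ vanishes at $0$. We also have $f'(0)=f(1)=0$. Put $Z(t)=\int_0^1e^{-\theta|t-s|}f(s)\,ds$ and $\rho=w_1/\lambda$. Then
$$2\theta f=\theta^2Z-Z'',\qquad Z'(0)=\theta Z(0),\qquad -f''=\rho\Big(f+\frac{\beta^2-\theta^2}{2\theta}Z\Big).$$
Thus $Z''''-\theta^2Z''=\rho(\beta^2Z-Z'')$. The polynomial $s(s-\theta^2)-\rho(\beta^2-s)$ is negative at $0$ and at $\theta^2$. Its roots are therefore $-\omega^2<0$ and $d^2>\theta^2$, and
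$$Z=A_1\cos\omega t+A_2\sin\omega t+A_3\cosh dt+A_4\sinh dt .$$
The conditions $f(0)=f'(0)=0$ make both $(A_1,A_3)$ and $(\omega A_2,dA_4)$ multiples of $(d^2-\theta^2,\ \theta^2+\omega^2)$. The condition $Z'(0)=\theta Z(0)$ makes the second pair $\theta$ times the first. Hence $f$ is a multiple of
$$\cos\omega t+\theta\,\frac{\sin\omega t}\omega-\cosh dt-\theta\,\frac{\sinh dt}d .$$
This function is negative at $t=1$. So $f=0$, a contradiction. ∎

## 8. Proofs of Section 4

### 8.1. A moment inequality for Fredholm determinants

We work in the setting of Section 4.1. To handle the empirical centring, add a point $*$ to $\mathcal X$ and put $Y=\Delta+\delta_*$. Write $|Y|$ for the variation measure and $\|Y\|$ for its total mass. Define
$$\sigma^2=\mathbb E\|Y\|^4\le C(1+\mathbb EM^4),\qquad \nu=\sigma^{-2}\,\mathbb E\big[\|Y\|^2\,|Y|\otimes|Y|\big].$$
Then $\nu$ is a probability measure on pairs $(x,y)$. Let $Z_i=Y_i\otimes Y_i$, $Q=\mathbb EZ_1$ and $\mathcal E=n^{-1}\sum_iZ_i-Q$.

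**Lemma 8.1.** *Let $F(x_1,y_1,\dots,x_p,y_p)$ be bounded and measurable, antisymmetric in the $x$'s and antisymmetric in the $y$'s. For all $n,p\ge1$,*
$$\Big\|\frac1{p!}\int F\,d\mathcal E^{\otimes p}\Big\|_2\le\Big(\frac{4\sigma}{\sqrt n}\Big)^p\,\frac{\|F\|_{\mathbb L^2(\nu^{\otimes p})}}{\sqrt{p!}} .$$

*Proof.* The form $U(m_1,\dots,m_p)=\int F\prod_a m_a(dx_a,dy_a)$ is multilinear and symmetric. By antisymmetry, it vanishes when two arguments equal the same $Z_i$. For $p$ independent copies, the Cauchy–Schwarz inequality gives
$$\|U(Z_1,\dots,Z_p)\|_2\le N:=\sigma^p\|F\|_{\mathbb L^2(\nu^{\otimes p})}.$$

Use $U$ to evaluate homogeneous polynomials of degree $p$ in commuting symbols $Z_1,\dots,Z_n,Q$. Multiples of $Z_i^2$ evaluate to zero. So $\mathcal E^p/p!$ has the same value as the part of degree $p$ of
$$e^{-Q}\prod_{i=1}^n\Big(1+\frac{Z_i}n\Big)=\sum_{I\subset\{1,\dots,n\}}n^{-|I|}\prod_{i\in I}(Z_i-Q)\cdot e^{-Q}\Big(1+\frac Qn\Big)^{n-|I|}.$$
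The variables $U((Z_i-Q)_{i\in I},Q,\dots,Q)$ are orthogonal for distinct $I$. Each has the law of a Hoeffding projection of $U(Z_1,\dots,Z_p)$, so its norm is at most $N$.

Let $a_{s,m}$ be the coefficient of $t^m$ in $e^{-t}(1+t/n)^{n-s}$, where $s\le n$. Since $|1+v|\le\exp(\operatorname{Re}v+|v|^2/2)$, this function is bounded on $|t|=r$ by $\exp(sr/n+r^2/(2n))$. Take $r=\sqrt{nm}$ and use $s\sqrt{m/n}\le(s+m)/2$. Cauchy's estimate gives $|a_{s,m}|\le(nm)^{-m/2}e^{s/2+m}$, which also holds for $m=0$. The squared norm in the lemma is therefore at most
$$N^2\sum_{s+m=p}\binom ns n^{-2s}a_{s,m}^2\le N^2\,\frac{e^{2p}}{n^p}\sum_{s+m=p}\frac1{s!\,m!}=\frac{N^2}{p!}\Big(\frac{2e^2}n\Big)^p .$$
Since $2e^2<16$, the lemma follows. ∎

Let $E=n^{-1}\sum_iX_i\otimes X_i-\Gamma$, and consider the self-adjoint path
$$\Gamma_u=\Gamma+uE-u^2\,\bar X\otimes\bar X,\qquad 0\le u\le1,$$
which joins $\Gamma$ to $\widehat\Gamma$. To a bounded operator $A$, associate the kernel $g(x,y)=\langle\psi(x),A\psi(y)\rangle$, extended by $g(*,*)=1$ and $g(*,x)=g(x,*)=0$. The Schur complement formula and Fredholm's expansion [18] give
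$$\det\big(I+A(\Gamma_u-\Gamma)\big)=\det\begin{pmatrix}I+uAE&uA\bar X\\ u\bar X^{\top}&1\end{pmatrix}=1+\sum_{p\ge1}u^p\,\Phi_p(A),\tag{5}$$
where
$$\Phi_p(A)=\frac1{p!}\int\det[g(x_a,y_b)]_{a,b\le p}\ d\mathcal E^{\otimes p}.$$
If $|g|\le B$, Hadamard's inequality bounds the integrand by $p^{p/2}B^p$. Since $p^p\le e^pp!$, Lemma 8.1 yields
$$\|\Phi_p(A)\|_2\le(7\sigma B/\sqrt n)^p.\tag{6}$$

For $A=(\Gamma-z)^{-1}$, the determinant (5) is meromorphic in $z\neq0$. Its order at a point is the multiplicity of that point for $\Gamma_u$ minus its multiplicity for $\Gamma$. Removing from $A$ the terms indexed by a finite set $F$ gives the same determinant for the compressions to $\{\eta_k:k\in F\}^\perp$. By Jacobi's identity, the new determinant divided by the old one equals
$$\det\big[(\lambda_k-z)\langle\eta_k,(\Gamma_u-z)^{-1}\eta_l\rangle\big]_{k,l\in F}.\tag{7}$$

### 8.2. Proof of Theorem 4.1

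Let $A=(\Gamma-z)^{-1}$ and $A'=A-(\lambda_j-z)^{-1}\eta_j\otimes\eta_j$. Integrating the kernel of $A$ over the inner boundary of the annulus gives
$$|\langle\psi(x),\eta_j\rangle\langle\psi(y),\eta_j\rangle|\le\vartheta_j\delta_j/4 .$$
So both extended kernels are bounded by $2(1+\vartheta_j)$ on the annulus. Put $\varepsilon=14\sigma(1+\vartheta_j)/\sqrt n$. We may assume $\varepsilon\le\frac12$.

Let $\mathcal C$ be the circle $|z-\lambda_j|=\delta_j/2$, and set
$$t_p=\sup_{\mathcal C}\big(|\Phi_p(A)|+|\Phi_p(A')|\big),\qquad t_{\ge p}=\sum_{q\ge p}t_q .$$
The coefficients are holomorphic in $z$. By the mean value property and (6), $\|t_{\ge p}\|_2\le C\varepsilon^p$.

On the event $\{t_{\ge1}\le\frac12\}$, no $\Gamma_u$ has an eigenvalue on $\mathcal C$. By continuity, $\widehat\lambda_j$ is then the only eigenvalue of $\widehat\Gamma$ inside $\mathcal C$. By (7) and the residue theorem, $\langle\widehat\eta_j,\eta_j\rangle^2$ is the average over $\mathcal C$ of
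$$\frac{1+\sum_p\Phi_p(A')}{1+\sum_p\Phi_p(A)} .$$

Expand this ratio by degree. The term of degree one is $\langle\eta_j,E\eta_j\rangle/(z-\lambda_j)$, whose average is zero. The average of the term of degree two is the coefficient of $u^2$ in the squared overlap for $\Gamma_u$. By ordinary second-order perturbation at $u=0$, it equals $-q_j$, where
$$q_j=\sum_{k\ne j}\frac{\langle\eta_j,E\eta_k\rangle^2}{(\lambda_j-\lambda_k)^2}\le C(t_1^2+t_2).$$
The identification of $q_j$ and this bound hold for every sample. Bounding the remaining terms gives
$$\big|\sin^2(\widehat\eta_j,\eta_j)-q_j\big|\le C\big(t_1^2\min(t_1,1)+t_1t_{\ge2}+t_{\ge2}^2+t_{\ge3}\big).\tag{8}$$

Off the event, either $t_1>\frac14$ or $t_{\ge2}>\frac14$. In both cases the bracket dominates a constant multiple of $1+t_1^2+t_2$. So (8) holds everywhere. Taking expectations gives the bound $C\varepsilon^2$. ∎

### 8.3. Proof of Theorem 4.2

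*Upper bound.* Write $z=\kappa^{-2}=\lambda_j(1-2\zeta/j)$. By Theorem 3.1, for bounded $\zeta$,
$$\kappa L=\pi(j-\tfrac12+\zeta)+o(1).\tag{9}$$
On the annulus defining $\vartheta_j$ we have $\frac14+o(1)\le|\zeta|\le\frac34+o(1)$, so $|\cos\kappa L|$ is bounded below. The kernel of $(\Gamma-z)^{-1}$ is $-\kappa^2G_\kappa$. Lemma 7.1 gives $\vartheta_j\le Cj$, and Theorem 4.1 applies. If the first $j_0$ eigenvalues are simple throughout the class, their gaps are bounded below by compactness, and we use $\vartheta_j\le4/\delta_j$.

*Lower bound.* Index the Poisson family by $\theta$, and put $\rho_k=\pi(k-\frac12)$. In the basis $\eta_k(0)=\sqrt2\sin\rho_kt$, the covariance is tridiagonal. Its diagonal entries are $\rho_k^{-2}$ for $k\ge2$, and its off-diagonal entries are $\theta/(2\rho_k\rho_{k+1})$. The coordinates $v_k$ of $\eta_j(\theta)$ therefore satisfy
$$\big(\lambda_j(\theta)-\rho_{j+1}^{-2}\big)v_{j+1}=\frac\theta{2\rho_{j+1}}\Big(\frac{v_j}{\rho_j}+\frac{v_{j+2}}{\rho_{j+2}}\Big).$$
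The min–max principle gives $|\rho_j^2\lambda_j(\theta)-1|\le\theta$. For $\theta\le1/(2j)$, it follows that $j\theta|v_j|\le C(|v_{j+1}|+|v_{j+2}|)$. Considering separately $|v_j|\ge\frac12$ and $|v_j|<\frac12$, we obtain
$$\sin^2(\eta_j(\theta),\eta_j(0))\ge j^2\theta^2/C .$$
The Kullback–Leibler divergence between the two samples is at most $n\theta^2/2$. Take $\theta=\frac12\min(j^{-1},n^{-1/2})$. Since $|\sin|$ is a distance between lines, Le Cam's two-point bound [19] gives the result.

*The case $j/\sqrt n\to\infty$.* Choose $\epsilon_n$ with $\sqrt n\,\epsilon_n\to0$ and $j\epsilon_n\to\infty$. Fix $r$, and let $\theta_m=m\epsilon_n$ for $1\le m\le r$. The $r$ sample laws are at total variation distance $o(1)$ from one another.

By Theorem 3.1, $\eta_j(\theta_m)=\sqrt2\sin(\rho_jS_{\theta_m})+o(1)$. In $C^2$,
$$S_{\theta_m}-S_{\theta_{m'}}=(m-m')\,\epsilon_n\Big(\frac{\sin\pi t}{2\pi}+o(1)\Big).$$
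Integration by parts away from $t=\frac12$ shows that the $\eta_j(\theta_m)$ are asymptotically orthogonal. So every unit vector satisfies $\sum_m\langle\widetilde\eta,\eta_j(\theta_m)\rangle^2\le1+o(1)$. The minimax risk is therefore at least $1-1/r-o(1)$, and $r$ is arbitrary. ∎

## 9. Proofs of Section 5

### 9.1. Products of scores

**Lemma 9.1.** *Under (A1)–(A4), as $j\to\infty$,*
$$\operatorname{Cov}(\xi_{j+k}\xi_{j+l},\ \xi_{j+k'}\xi_{j+l'})\longrightarrow\operatorname{Cov}(\Xi_{kl},\Xi_{k'l'}).$$

*Proof.* By Theorem 3.1 and the Riemann–Lebesgue lemma, $\xi_{j+k}-\langle\Pi,\bar\varphi_{j+k}\rangle\to0$ in fourth mean. The product of two such sums is
$$\langle\Pi,b_{k-l}\rangle+\big\langle\Pi,a\cos(\pi(2j-1+k+l)S)\big\rangle+\sum_{T\ne T'}\bar\varphi_{j+k}(T)\,\bar\varphi_{j+l}(T'),$$
where $T,T'$ range over the points of $\Pi$.

Expand the covariances in factorial moment measures, which have integrable densities. Any term in which one variable carries an uncancelled frequency of order $j$ tends to zero. This removes all covariances between two different summands.

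The first summand has the covariance of $\mathsf T$. In the second, only coinciding points contribute, and they give the covariance of $\mathsf H$. In the third, only the two complete matchings contribute. They give the covariance of $\mathsf P$, because $\bar\varphi_{j+k}\bar\varphi_{j+k'}\to b_{k-k'}$ weak-$*$ in $\mathbb L^\infty$. ∎

### 9.2. Proof of Theorem 5.1

We use (8), with $\varepsilon=O(j/\sqrt n)$. The last three terms in the bracket have expectation $O(\varepsilon^3)$.

For the first, $t_1$ is bounded by a constant times the norm, in $\mathbb L^2$ of the annulus with normalized area, of an average of $n$ centred i.i.d. terms. Before centring, these terms have norm at most $Cj\|Y_i\|^2$. Split them according to whether $\|Y_i\|\le R$, and centre both parts. This gives $t_1\le t'+t''$, with
$$\mathbb Et'^4\le C_R\,j^4/n^2,\qquad \mathbb Et''^2\le C\,(j^2/n)\,\mathbb E\big[\|Y\|^4\mathbf 1_{\|Y\|>R}\big].$$
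Now $t_1^2\min(t_1,1)\le C(t'^3+t''^2)$. Letting $n\to\infty$ and then $R\to\infty$ shows that its expectation is $o(j^2/n)$. Hence
$$\mathbb E\sin^2(\widehat\eta_j,\eta_j)=\frac1n\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}\,\mathbb E[\xi_j^2\xi_k^2]+o(j^2/n).$$

The fraction in the sum is at most $\kappa_j^2/(\kappa_k-\kappa_j)^2\le Cj^2/(k-j)^2$. For fixed $k-j$, it is asymptotic to $j^2/(4(k-j)^2)$. The fourth moments are bounded, because the $\varphi_k$ are uniformly bounded. Dominated convergence and Lemma 9.1 conclude the proof. ∎

### 9.3. Proof of Theorem 5.2

The bound (6) is summable only for small $\tau$. The next lemma removes this restriction. Let $\nu_1$ be the marginal of $\nu$.

**Lemma 9.2.** *Let $g=g_1+g_2$ and $B,B_1\ge1\ge\epsilon$. Suppose that all minors of $g_1$ are bounded by $B_1$, that $|g_2|\le B$, and that $\int|g_2(x,y)|^2\nu_1(dx)\le\epsilon^2$ for every $y$. Then*
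$$\big\|\det[g(x_a,y_b)]_{a,b\le p}\big\|_{\mathbb L^2(\nu^{\otimes p})}\le4^pB_1\big(B^2+pB^{4/3}\epsilon^{2/3}\big)^{p/2}.$$

*Proof.* The determinant is a signed sum of at most $4^p$ products of a minor of $g_1$ and a minor of $g_2$. By Hadamard's inequality, the squared modulus of a minor of $g_2$ with row set $I$ is at most
$$\sum_{f:I\to\{1,\dots,p\}}\ \prod_{a\in I}|g_2(x_a,y_{f(a)})|^2 .$$
Suppose that $f$ has $k$ non-fixed points. The graph with edges $\{a,f(a)\}$ is 3-colourable, since no subgraph has more edges than vertices. So there is a set $I'$ of at least $k/3$ non-fixed points with $f(I')\cap I'=\emptyset$.

Bound the factors outside $I'$ by $B^2$, and integrate the pairs indexed by $I'$ first. The integral of the product is at most $B^{2|I|}(\epsilon/B)^{2k/3}$. Summing over $f$ gives at most $(B^2+pB^{4/3}\epsilon^{2/3})^{|I|}$. ∎

Put $z=z(\zeta)=\lambda_j(1-2\zeta/j)$, with $\zeta$ in a compact subset of $\mathbb C\setminus\mathbb Z$. The eigenvalue $\lambda_{j+k}$ corresponds to a point $\zeta_k\to k$. For $J\subset\mathbb Z$, let
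$$A_J=\sum_{k\in J,\ j+k\ge1}\frac{\eta_{j+k}\otimes\eta_{j+k}}{\lambda_{j+k}-z},\qquad D_J(u,\zeta)=\det\big(I+A_J(\Gamma_u-\Gamma)\big),$$
and let $g_J$ be the extended kernel of $A_J$. Write $J_K=\{k:|k|>K\}$. Terms $o(1)$ refer to $n\to\infty$ with $K$ fixed.

*Step 1: the kernels.* For $J$ finite or $J=\mathbb Z$, uniformly on $[0,1]^2$,
$$\frac{g_J(x,y)}j=\frac12\sum_{k\in J}\frac{\bar\varphi_{j+k}(x)\,\bar\varphi_{j+k}(y)}{\zeta-k}+o(1),\tag{10}$$
where the series is summed symmetrically. For finite $J$, this is Theorem 3.1.

For $J=\mathbb Z$, put $\Omega=\pi(j-\frac12+\zeta)$ and use the Fourier series
$$\sum_{k\in\mathbb Z}\frac{\cos(\pi(j+k-\frac12)r)}{\zeta-k}=\frac{\pi\cos(\Omega r-\pi\zeta)}{\sin\pi\zeta},\qquad0\le r\le2,$$
at $r=S(y)\pm S(x)$. For $x\le y$, the main term in (10) becomes
$$\pi\sqrt{a(x)a(y)}\ \frac{\cos(\Omega S(x))\,\cos(\Omega S(y)-\pi\zeta)}{\sin\pi\zeta}.$$
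By (2) and (9), this equals $-\kappa^2G_\kappa(x,y)/j+o(1)$, which proves (10).

Since $(\zeta-k)^{-1}=-k^{-1}+O(k^{-2})$, the part $|k|>K$ of the Fourier series equals
$$2\sin\big(\pi(j-\tfrac12)r\big)\sum_{k>K}\frac{\sin\pi kr}k+O(1/K).$$
The last sum vanishes at $r=0$ and is $O\big((1+K\operatorname{dist}(r,2\mathbb Z))^{-1}\big)$. Consequently,
$$\frac{|g_{J_K}|}j\le C\omega_K+o(1),\tag{11}$$
where $\omega_K$ vanishes if an argument is $*$, and otherwise
$$\omega_K(x,y)=\frac1K+\frac{\mathbf 1_{x\ne y}}{1+K|x-y|}+\frac1{1+K(x+y)}+\frac1{1+K(2-x-y)} .$$
The measure $\nu_1$ has no atom in $[0,1]$. So $\int\omega_K^2\,d\nu\to0$ and $\sup_y\int\omega_K(x,y)^2\,\nu_1(dx)\to0$ as $K\to\infty$.

*Step 2: truncation.* Let $J$ be $\mathbb Z$, or $\mathbb Z\setminus\{k\}$ for a fixed $k$, or $J_K$. Put $J'=J\cap[-K,K]$. We claim that
$$\lim_{K\to\infty}\limsup_{n\to\infty}\ \mathbb E\sup_{u,\zeta}|D_J-D_{J'}|=0.\tag{12}$$
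In the case $J=J_K$ we have $D_{J'}=1$.

Fix $K_0\le K$. Split $g_J/j$, or $g_{J'}/j$, as $g_1+g_2$, where $g_1$ collects the indices in $[-K_0,K_0]$. The kernel $g_1$ is bounded and has rank at most $2K_0+1$, so its minors are bounded by some $B_1(K_0)$. By (11), $|g_2|\le C\omega_{K_0}+o(1)$.

Lemma 9.2 thus applies for large $n$, with $B$ independent of $K_0$ and $\epsilon$ as small as we wish for $K_0$ large. Together with Lemma 8.1, it bounds the norm of the coefficient of $u^p$ in $D_J$ or $D_{J'}$ by
$$B_1\Big[C\tau^2\big(B^2/p+B^{4/3}\epsilon^{2/3}\big)\Big]^{p/2}.$$
For a suitable $K_0$, this is at most $B_12^{-p}$ for all $p\ge p_0$, where $p_0$ does not depend on $K$.

For fixed $p$, the determinants of order $p$ of $g_J/j$ and $g_{J'}/j$ differ by at most $C_p\max_{a,b}\omega_K(x_a,y_b)+o(1)$. By Lemma 8.1, the difference of the coefficients of $u^p$ therefore vanishes in the double limit. Summing over $p$, and using the mean value property in $\zeta$, proves (12).

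*Step 3: convergence of the determinants.* The products $\xi_{j+k}\xi_{j+l}$ are dominated by the square integrable variable $C\|Y\|^2$. Lemma 9.1 and Lindeberg's theorem give, in finite-dimensional distributions,
$$\Big(n^{-1/2}\sum_{i=1}^n\big(\xi_{i,j+k}\,\xi_{i,j+l}-\mathbf 1_{k=l}\big)\Big)_{k,l}\Longrightarrow\Xi .$$
The term $\bar X\otimes\bar X$ contributes $O_{\mathbb P}(j/n)$ to the entries of a finite determinant. So, jointly over finite sets $J$,
$$D_J(u,\zeta)\Longrightarrow\frac{\det\big[(\zeta-k)\mathbf 1_{k=l}+\frac{u\tau}2\Xi_{kl}\big]_{k,l\in J}}{\prod_{k\in J}(\zeta-k)} .$$
By (12) and Fatou's lemma, these limits form a Cauchy sequence in probability along $J=[-K,K]$, and also along $J=[-K,K]\setminus\{k\}$. Call their limits $D$ and $D^{(k)}$. Using (12) again, $D_{\mathbb Z}$ and the $D_{\mathbb Z\setminus\{k\}}$ converge jointly in law to $D$ and the $D^{(k)}$, locally uniformly on $[0,1]\times(\mathbb C\setminus\mathbb Z)$.

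*Step 4: nondegeneracy and tightness.* By (12), for $K$ and then $n$ large, $|D_{J_K}|\ge\frac12$ for all $u$ and for $\zeta\in\{i,\frac12\}$, with probability as close to one as we wish. By (7) and the bound $\|(\Gamma_u-z)^{-1}\|\le1/|\operatorname{Im}z|$,
$$|D_{J_K}(u,i)|\le C_K|D_{\mathbb Z}(u,i)|.$$
Hence $\inf_u|D(u,i)|>0$ almost surely.

On the same event, the compression of $\Gamma_u$ to $\{\eta_{j+k}:|k|\le K\}^\perp$ never has the eigenvalue $z(\frac12)$. It therefore has exactly $j-K-1$ eigenvalues above that level, as it does at $u=0$. Interlacing gives $\widehat x_{-K-1}<\frac12\le\widehat x_{K+1}$.

The choice of $K$ depends only on the law, on $\tau$ and on the probability level. Applying the result with $j+m\pm(K+1)$ in place of $j$ shows that each $\widehat x_m$ is tight.

*Step 5: eigenvalues and their labels.* By Skorokhod's representation, we may assume that the convergence in Step 3 is almost sure. For real $y\notin\mathbb Z$, let $N_n(u,y)+j$ be the number of eigenvalues of $\Gamma_u$ above $z(y)$. Eventually $N_n(0,y)=\lfloor y\rfloor$.

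In the disc $|\zeta|<R+\frac12$, the rescaled eigenvalues of $\Gamma_u$ are the zeros of the holomorphic function $D_{\mathbb Z}(u,\zeta)\prod_{|k|\le R}(\zeta-\zeta_k)$. They are real. By Hurwitz's theorem, $N_n(u,y')-N_n(u,y)$ converges whenever $D(u,y)D(u,y')\neq0$, and the limit is determined by $D$.

No function $D(u,\cdot)$ vanishes identically. By compactness, there are $0=u_0<\dots<u_r=1$ and real non-integers $y_1,\dots,y_r$ such that $D(\cdot,y_s)$ has no zero on $[u_{s-1},u_s]$. For large $n$, $N_n(\cdot,y_s)$ is constant on that interval. Passing from one interval to the next shows that $N_n(1,y)$ converges whenever $D(1,y)\ne0$, to a limit determined by $D$.

Since $\widehat x_m<y$ if and only if $N_n(1,y)\ge m$, each $\widehat x_m$ converges to a function $x_m$ of $D$. This limit is finite by Step 4. The same argument applies to the finite matrices of Step 3 as $K\to\infty$, along almost surely convergent subsequences. It gives $x_m^K\to x_m$ in probability.

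By (7), for non-real $\zeta$,
$$\int\frac{\widehat\varrho_k(dx)}{\zeta-x}=\frac{D_{\mathbb Z\setminus\{k\}}(1,\zeta)}{(\zeta-\zeta_k)\,D_{\mathbb Z}(1,\zeta)},$$
and the analogous formula holds for $\varrho_k^K$. By Hurwitz's theorem, $D(1,\cdot)$ has no non-real zero. So both Stieltjes transforms converge to $D^{(k)}(1,\zeta)/((\zeta-k)D(1,\zeta))$. This proves parts 1 and 2.

*Step 6: inconsistency.* Suppose that the risk tends to zero along a subsequence. Then $\varrho_0$ is almost surely a unit point mass. So is $\varrho_1$, because part 2 applied to $j+1$ shows that it has the law of a translate of $\varrho_0$.

The Gaussian sequence $(\mathsf H_m)$ is stationary, and its spectral density is bounded below because $a$ is. By the Cameron–Martin theorem, adding a constant to $\mathsf H_1$ gives an equivalent law. So the limiting spectral measures at $e_0$ and $e_1$ are also unit point masses for $\Lambda_K+\mathsf V$, where $\mathsf V_{kl}=\mathbf 1_{k+l=1}$.

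Put $R=(i-\Lambda_K)^{-1}$ and $R'=(i-\Lambda_K-\mathsf V)^{-1}$. By the spectral theorem, for $k=0,1$ and as $K\to\infty$,
$$Re_k-r_ke_k\to0,\qquad R'e_k-r_k'e_k\to0$$
in norm and in probability, where $r_k,r_k'$ are nonzero random numbers. Hence $\langle e_1,(R'-R)e_0\rangle\to0$. But $R'-R=R'\mathsf VR$, and $\langle e_1,R'\mathsf VRe_0\rangle\to r_1'r_0\neq0$. This contradiction proves part 3. ∎
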